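# Exact and Optimal Difference-in-Differences Inference With Quasi-Untreated Units, for Any Dose Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a policy reaches all units with different intensities, de Chaisemartin, Ciccia, D'Haultfœuille and Knau identify a weighted average slope by using units with doses near zero as controls. Their confidence interval needs a positive dose density at zero, and they leave the case of a zero density open. We remove the density requirement altogether. One instrumental-variable regression with robust standard errors has exact asymptotic coverage whenever quasi-untreated units exist. The density may vanish, explode or fail to exist, and some units may be untreated. With Gaussian errors, no interval with the same validity shrinks faster. When no unit is untreated and a smoothness bound is given, a second interval attains the minimal length of equal-tailed intervals, constant included, as if the dose distribution were known. Both intervals remain valid after a pre-test for the presence of quasi-untreated units.

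## 1 Introduction

This paper is about inference in heterogeneous adoption designs. There are $G$ units and two periods. Nobody is treated in the first period, and each unit receives its own dose in the second. De Chaisemartin, Ciccia, D'Haultfœuille and Knau (2024, henceforth CCDK) show in their Theorem 1 that parallel trends identifies a weighted average slope (WAS), provided some doses are arbitrarily close to zero. Units with such doses form a quasi-untreated group (QUG).

Identification needs nothing else from the dose distribution near zero. The accompanying confidence interval, whose length is of order $G^{-2/5}$, needs a density that is continuous and positive there. CCDK leave open the case of a zero density, and they single out as challenging the construction of a method that adapts to both cases.

This gap matters because doses are often shares or exposure indices that thin out near zero. Lognormal doses have zero density at zero, and so do beta and gamma doses with shape parameter above one. Doses may also be discrete, and some may be exactly zero, as in the application of CCDK. We cover all of these cases with one procedure.

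### An exact interval for every design with a QUG

We add units to the control group in increasing order of their dose. We stop when the residual sum of squares from regressing the squared dose on a constant and the dose reaches a fixed threshold. A quadratic regression in that group estimates the outcome evolution at dose zero. The resulting WAS estimator is an instrumental-variable (IV) estimator.

Theorem 1 shows that its usual robust confidence interval has exact asymptotic coverage in every design with a QUG. Two continuous derivatives of the regression function suffice, and no bound on them needs to be known. The result is uniform across designs, including in the transitions between zero and positive densities and between quasi-untreated and untreated units.

The interval also remains valid after the CCDK test for the presence of a QUG. CCDK conjecture this property for their own interval. Proposition 1 proves it from the linear expansion on which their interval rests.

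### The shortest possible interval

Theorem 2 shows that the IV interval shrinks at the best possible rate for the dose distribution at hand. Theorem 3 goes from the rate to the constant. For every Hölder smoothness and every design with a QUG and no untreated units, we give a feasible interval whose length is asymptotically minimax among equal-tailed intervals. The lower bound also applies to researchers who know the dose distribution, the error variance, and that errors are Gaussian. Adapting to the dose distribution therefore costs nothing asymptotically.

### Related literature and organization of the paper

CCDK use the robust bias correction of Calonico, Cattaneo and Titiunik (2014) and Calonico, Cattaneo and Farrell (2018), which assumes a positive density. We borrow from those papers the idea of fitting a quadratic on a window of the size suited to a linear fit.

Work on sparse designs has focused on point estimation. Hengartner and Linton (1996) and Hall et al. (1997) study local linear estimators at zeros of the density. Guerre (2000) selects neighbors from the design alone, for Lipschitz functions. Gaïffas (2005, 2007) derives minimax rates for regularly varying densities, and the first of these papers also treats flatter densities when smoothness is at most one. Mou et al. (2023) bound the risk from below by a design-dependent modulus, and match the bound up to a constant over balls of reproducing kernel Hilbert spaces. In other problems, Bertin and Klutchnikoff (2026) control local polynomial fits through Christoffel functions, and Dorn (2026) uses an outcome-free threshold to validate $t$-tests under weak overlap.

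The weights of our second interval, and the duality behind them, are due to Donoho (1994) and Armstrong and Kolesár (2018). Those papers establish optimality for a fixed design and Gaussian errors of known variance. With unknown errors, such bias-aware intervals are justified under a condition that no observation dominates. This condition is assumed, or checked for particular designs (Armstrong and Kolesár, 2020; Kolesár and Rothe, 2018; Imbens and Wager, 2019). We prove that it holds in every design with a QUG, and that fixed-design optimality carries over to random doses with no loss in the constant.

Section 2 gives the setup. Section 3 presents the IV interval, and Section 4 studies optimal length. The appendix contains all proofs.

## 2 Setup

**Treatment and potential outcomes.** Let $Y_t(d)$ be a unit's potential outcome at period $t\in\{1,2\}$ under dose $d$. The period-one dose is zero. The period-two dose is $D\ge0$, with cdf $F$. Let $\Delta Y=Y_2(D)-Y_1(0)$ and $\Delta Y(0)=Y_2(0)-Y_1(0)$. The target is
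$$\mathrm{WAS}=\frac{E[Y_2(D)-Y_2(0)]}{E[D]}.$$
All procedures are functions of $(D_g,\Delta Y_g)_{g\le G}$.

**Notation and convention.** Let $m(d)=E[\Delta Y\mid D=d]$, $e=\Delta Y-m(D)$ and $\sigma^2(d)=E[e^2\mid D=d]$. Conditions on $m$ and $\sigma^2$ refer to versions defined on a whole interval $[0,d_0]$. Bars denote sample means. We fix $\alpha\in(0,1/2)$, write $z_q$ for the standard normal $q$-quantile, and set $z=z_{1-\alpha/2}$. If a construction below is undefined in a sample, the interval is the real line. This has probability tending to zero.

### 2.1 Assumptions

**Assumption 1** (Random sample). The $G$ units are i.i.d.

**Assumption 2** (Parallel trends for the least treated). $\lim_{d\downarrow0}E[\Delta Y(0)\mid D\le d]=E[\Delta Y(0)]$.

**Assumption 3** (Bounded effects). $|Y_2(D)-Y_2(0)|\le MD$ for a constant $M$.

These are implied by the assumptions of CCDK in a design with a QUG. We add mild regularity conditions.

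**Assumption 4** (Moments and continuity). There are $d_0,K>0$, $\eta\in(0,1]$, and a bounded nondecreasing function $\rho$ with $\rho(0+)=0$, such that $E[D^{2+\eta}+|\Delta Y|^{2+\eta}]\le K$ and, for $d\le d_0$,
$$E[|e|^{2+\eta}\mid D=d]\le K,\qquad \sigma^2(d)\ge 1/K,\qquad |m(d)-m(0)|\le\rho(d).$$

### 2.2 Designs with a quasi-untreated group

**Design 1** (QUG). $F(d)>F(0)$ for every $d>0$.

With $F(0)=0$, this is Design 1′ of CCDK. We also allow $F(0)>0$. By Assumption 3, $|E[\Delta Y-\Delta Y(0)\mid D\le d]|\le Md$. Letting $d\downarrow0$ gives $m(0)=E[\Delta Y(0)]$, and hence the identification result of CCDK:
$$\mathrm{WAS}=\frac{E[\Delta Y]-m(0)}{E[D]}.\tag{1}$$

To obtain uniform statements, we let the data-generating process (DGP) change with $G$. A sequence of DGPs is **regular** if:

- each DGP satisfies Design 1 and Assumptions 1–4, with constants and $\rho$ that do not depend on $G$;
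- the dose distributions $F_G$ converge weakly to some $F_\infty$ satisfying Design 1.

We write $\pi=F_\infty(0)$, so $\pi<1$. A fixed DGP is a special case. A result that holds along all regular sequences holds uniformly over any weakly compact set of dose distributions satisfying Design 1. One example is the set of all mixtures of a uniform and a Beta(2,2) distribution.

## 3 An exact confidence interval

### 3.1 Control group and estimator

Fix an integer $p\ge1$ and a threshold $\tau>0$. Rank units by dose, breaking ties by their index. Let $\mathrm{RSS}_n$ be the residual sum of squares from regressing $D^p$ on $1,D,\dots,D^{p-1}$ among the first $n$ units. The control group consists of the first $N$ units, where
$$N=\min\{n:\mathrm{RSS}_n\ge\tau\}.\tag{2}$$
Let $\hat h$ be its largest dose.

Let $\hat\mu$ be the intercept in the least-squares regression of $\Delta Y$ on $1,D,\dots,D^p$ in the control group. Write $\hat\mu=\sum_g w_g\Delta Y_g$, with $w_g=0$ outside that group. Set $Z_g=1/G-w_g$ and
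$$\hat\beta=\frac{\overline{\Delta Y}-\hat\mu}{\bar D},\qquad
\widehat{\mathrm{se}}=\frac{1}{\bar D}\Big[\sum_g Z_g^2(\Delta Y_g-\hat\mu-\hat\beta D_g)^2\Big]^{1/2},\qquad
\mathrm{CI}=[\hat\beta\pm z\,\widehat{\mathrm{se}}].$$
We have $\sum_gZ_g=0$ and $\sum_gZ_gD_g=\bar D$. So $\hat\beta$ is the slope in the IV regression of $\Delta Y$ on a constant and $D$ with instrument $Z$, and $\widehat{\mathrm{se}}$ is its robust standard error.

The case $p=2$ corresponds to CCDK. With doses uniform on $[0,1]$, it gives $\hat h\approx(180\tau/G)^{1/5}$, the order of their bandwidth.

### 3.2 Inference

**Assumption 5** (Smoothness). $m$ is $p$ times continuously differentiable on $[0,d_0]$, and $|m^{(p)}(d)-m^{(p)}(0)|\le\rho(d)$.

For a fixed DGP, this only says that $m^{(p)}$ is continuous near zero.

**Theorem 1.** *Along any regular sequence satisfying Assumption 5:*

1. *(Exact coverage) $(\hat\beta-\mathrm{WAS})/\widehat{\mathrm{se}}\to_d\mathcal N(0,1)$, so $\Pr(\mathrm{WAS}\in\mathrm{CI})\to1-\alpha$.*
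2. *(Pre-tests) Fix $J$. If $A_G$ is an event determined by the $J$ smallest positive doses and $\liminf\Pr(A_G)>0$, then $\Pr(\mathrm{WAS}\in\mathrm{CI}\mid A_G)\to1-\alpha$.*
3. *(Untreated units) If the DGP is fixed and $F(0)>0$, then $\hat\beta$ is within $o_P(G^{-1/2})$ of the estimator that uses only untreated units as controls.*

The theorem rests on two inequalities that hold for every configuration of doses with $\hat h\le d_0$. With $v^2=\sum_gw_g^2$ and $B=\sum_gw_gm(D_g)-m(0)$,
$$\frac{\max_g|w_g|}{v}\le\sqrt{\frac{p+1}{\tau}}\;\hat h^{p},\qquad
\frac{|B|}{v}\le\frac{2\rho(\hat h)}{p!}\sqrt{\tau+\hat h^{2p}}.\tag{3}$$
A QUG forces $\hat h\to_P0$. The first inequality then yields normality, and the second makes the bias negligible. No limit of the rescaled Gram matrix is needed, which is why no density is needed.

### 3.3 Pre-testing for a QUG

The CCDK test depends on the two smallest doses, so Point 2 covers it. The same argument applies to other intervals.

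**Proposition 1.** *Along a regular sequence, suppose that*
$$t=\frac{\sum_ga_ge_g}{(\sum_ga_g^2\sigma^2(D_g))^{1/2}}+o_P(1),$$
*where the $a_g$ are functions of the doses, vanish when $D_g>d_0$, and satisfy $\max_ga_g^2/\sum_ga_g^2\to_P0$. Then $\Pr(|t|\le z\mid A_G)\to1-\alpha$ for all events $A_G$ determined by the doses with $\liminf\Pr(A_G)>0$.*

With a positive density and nonrandom bandwidths, the bias-corrected $t$-statistic has this expansion (Calonico, Cattaneo and Titiunik, 2014). The probability of passing the CCDK test stays away from zero by their Theorem 2. Their conjecture follows in this case. It extends to estimated bandwidths whenever estimating them changes $t$ by $o_P(1)$.

## 4 Optimal length

### 4.1 The benchmark

For $s,L>0$, let $k=\lceil s\rceil-1$ and $\gamma=s-k\in(0,1]$. Let $\mathcal H(I)$ be the set of $k$ times differentiable functions on an interval $I$ such that $|f^{(k)}(x)-f^{(k)}(y)|\le L|x-y|^\gamma$. Define the modulus
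$$\omega_G(\delta)=\sup\Big\{f(0):\ f\in\mathcal H([0,d_0]),\ \ G\int_{[0,d_0]}f^2\,dF_G\le\delta^2\Big\}.$$
It is concave and nondecreasing in $\delta$. Constant functions show that $\omega_G(\delta)\ge\delta/\sqrt G$. Its order is easy to compute in common designs.

**Proposition 2.** *Fix $F$ satisfying Design 1, and suppose that $F(Ad)\ge2F(d)$ for some $A>1$ and all small $d$. Then $\omega_G(1)\asymp b_G^s$, where $b_G=\inf\{b:Gb^{2s}F(b)\ge1\}$.*

For $s=2$, the orders are as follows. The last row is immediate from the definition, and the polynomial rates agree with those of Hall et al. (1997) and Gaïffas (2005).

| Dose distribution | Order of $\omega_G(1)$ |
|---|---|
| Positive density at zero | $G^{-2/5}$ |
| Beta(2,2) | $G^{-1/3}$ |
| $F(d)\asymp d^a$, with or without a density | $G^{-2/(4+a)}$ |
| Standard lognormal | $\exp(-2\sqrt{2\log G})$ |
| $F(d)=\exp(-1/d)$ near zero | $(\log G)^{-2}$ |
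| $F(0)>0$ | $G^{-1/2}$ |

The theorems below do not need the condition of Proposition 2.

### 4.2 The IV interval has the optimal rate

**Theorem 2.** *Let $r_G=\omega_G(1)$, computed with $(s,L)=(p,1)$.*

1. *Along any regular sequence satisfying Assumption 5, the length of $\mathrm{CI}$ is $O_P(r_G)$.*
2. *Consider any interval, possibly depending on $F_G$, whose coverage has lower limit at least $1-\alpha$ along every such sequence. There is no such sequence with $e$ Gaussian given $D$ along which its length is $o_P(r_G)$.*

Point 2 is stronger than a worst-case statement. A competitor with the same validity cannot shrink faster at any Gaussian DGP, even one where $m$ is linear.

### 4.3 An interval with the optimal constant

We now take $s$ and $L$ as given. Some such input is needed for coverage over a whole Hölder class (Low, 1997).

**Assumption 6** (Hölder smoothness). $m\in\mathcal H([0,d_0])$, and $|\sigma^2(d)-\sigma^2(0)|\le\rho(d)$ for $d\le d_0$.

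The second interval is computed in three steps.

1. Apply (2) with $p=\lceil s\rceil$, and let $\hat H=\sqrt{\hat h}$.
2. Let $\hat\sigma^2$ be the sample variance of $\Delta Y$ among the first $N$ units whose dose exceeds $\hat H$.
3. Let $\hat f$ maximize $f(0)$ over $f\in\mathcal H([0,\hat H])$ subject to $\sum_{D_g\le\hat H}f(D_g)^2\le z^2\hat\sigma^2$. This is a convex program.

Then set
$$\tilde\mu=\frac{\sum_{D_g\le\hat H}\hat f(D_g)\Delta Y_g}{\sum_{D_g\le\hat H}\hat f(D_g)},\qquad
\mathrm{CI}^*=\Big[\frac{\overline{\Delta Y}-\tilde\mu\pm\hat f(0)}{\bar D}\Big].$$
For $q\in(0,1/2)$, define
$$\Lambda_G(q)=\frac{2\,\omega_G(z_{1-q}\,\sigma(0))}{E[D]}.$$
The *tail errors* of an interval are the probabilities that WAS lies below it and that WAS lies above it.

**Theorem 3.** *Fix $s,L>0$, and consider a regular sequence with $\pi=0$ that satisfies Assumption 6.*

1. *(Coverage) Each tail error of $\mathrm{CI}^*$ has upper limit at most $\alpha/2$. This remains true conditional on any events $A_G$ determined by the doses with $\liminf\Pr(A_G)>0$.*
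2. *(Length) The length of $\mathrm{CI}^*$ is $(1+o_P(1))\Lambda_G(\alpha/2)$.*
3. *(Lower bound) Fix $q\in(0,1/2)$ and $\epsilon\in(0,1)$. There are two regular sequences satisfying Assumption 6, with the same $F_G$ and $\sigma(0)$ as the given one and with $\mathcal N(0,\sigma^2(0))$ errors, that have the following property. If the tail errors of an interval have upper limits at most $q$ along both, then along one of them*
$$\liminf\Pr\big(\text{length}>(1-\epsilon)\Lambda_G(q)\big)>0.$$

Taking $q=\alpha/2$ shows that $\mathrm{CI}^*$ is asymptotically minimax among equal-tailed intervals, constant included. Taking $q=\alpha$ covers all intervals of level $1-\alpha$. By concavity, $\Lambda_G(\alpha/2)/\Lambda_G(\alpha)\le z_{1-\alpha/2}/z_{1-\alpha}$, which is below $1.2$ for $\alpha=0.05$.

## 5 Conclusion

The design condition that identifies the WAS in CCDK, the existence of a QUG, is also enough for exact inference at the optimal rate. Given a smoothness bound and no untreated units, it is enough for the optimal constant as well.

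Our results have limits. They are asymptotic, and the choice of $\tau$ will matter in small samples, as (3) indicates. The exact constant is established for equal-tailed intervals. For unrestricted intervals, we determine it only up to the factor $z_{1-\alpha/2}/z_{1-\alpha}$.

## Appendix: Proofs

Throughout, $c$ and $C$ are positive constants that do not depend on $G$. Bounds on sample quantities are understood to hold with probability tending to one. Along a regular sequence, $E[D]$ is bounded away from zero, $\bar D/E[D]\to_P1$, and $|\mathrm{WAS}|\le M$. By (1), $m(0)$ is bounded, and
$$\xi_g=\Delta Y_g-m(0)-\mathrm{WAS}\,D_g$$
has mean zero and a bounded moment of order $2+\eta$.

For a finite measure $\nu$, let $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ be the $L^2(\nu)$ inner product and norm. Let $R_j(\nu)$ be the minimum of $\|P\|_\nu^2$ over monic polynomials of degree $j$, attained at $P_j$. Let $\hat\nu$ be the sum of the point masses at the control group's doses, so that $\mathrm{RSS}_N=R_p(\hat\nu)$. Let $\nu_{G,h}$ be the restriction of $G\,dF_G$ to $[0,h]$.

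### A.1 Preliminary lemmas

**Lemma 1.** *Let $\nu$ be a measure on $[0,h]$ with $R_p(\nu)>0$, and let $0\le j\le p$.*

1. *$|P_j|\le h^j$ on $[0,h]$, and $R_p(\nu)\le h^{2(p-j)}R_j(\nu)$.*
2. *Any polynomial $Q$ of degree at most $j$ satisfies $\sup_{[0,h]}|Q|\le\sqrt{j+1}\,h^j\|Q\|_\nu/\sqrt{R_j(\nu)}$.*
3. *If $j\ge1$ and $f^{(j-1)}$ is $\ell$-Lipschitz on $[0,h]$, there is a polynomial $I$ of degree less than $j$ with $|f-I|\le\ell|P_j|/j!$ on $[0,h]$.*

*Proof.* The measure has at least $p+1$ support points. So the $P_j$ are its monic orthogonal polynomials, and $P_j$ has $j$ distinct zeros in $[0,h]$ (Szegő, 1975, Theorem 3.3.1). This gives $|P_j|\le h^j$. Using the monic polynomial $d^{p-j}P_j(d)$ gives the rest of Point 1.

For $i\le j$, Point 1 with $j$ in place of $p$ gives $P_i^2/R_i(\nu)\le h^{2j}/R_j(\nu)$ on $[0,h]$. Expanding $Q$ in $P_0,\dots,P_j$ and applying Cauchy–Schwarz gives Point 2.

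For Point 3, let $I$ interpolate $f$ at the zeros of $P_j$. Fix $d$ with $P_j(d)\ne0$, and define $\lambda$ by $f(d)-I(d)=\lambda P_j(d)$. Then $f-I-\lambda P_j$ has $j+1$ zeros. By Rolle's theorem, its derivative of order $j-1$ vanishes at two points $x\neq y$. Hence $f^{(j-1)}(y)-f^{(j-1)}(x)=\lambda\,j!\,(y-x)$, and $|\lambda|\le\ell/j!$. ∎

**Lemma 2.** *Along a regular sequence:*

1. *$\hat h\to_P0$, $N\to_P\infty$, and $\tau\le\mathrm{RSS}_N\le\tau+\hat h^{2p}$.*
2. *$R_p(\nu_{G,h_G})\ge\tau$ for large $G$, whenever $h_G\to0$ slowly enough.*
3. *If $H_G\to0$, then $F_G(H_G)\le\pi+o(1)$. If $H_G\to_P0$, the fraction of doses at most $H_G$ is at most $\pi+o_P(1)$.*

*Proof.* Fix $\epsilon>0$. By Design 1, $(0,\epsilon)$ contains $p+1$ open intervals at positive distance from one another, each with positive $F_\infty$-mass. For large $G$, each has $F_G$-mass at least $2c$ and contains at least $cG$ doses.

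If $P$ is monic of degree $p$ and $x_i$ lies in the $i$th interval, Lagrange's formula gives
$$\sum_i \frac{P(x_i)}{\prod_{l\ne i}(x_i-x_l)}=1.$$
So $|P|\ge c'$ on the whole of at least one interval, with $c'>0$ independent of $P$. Both $\sum_{D_g\le\epsilon}P(D_g)^2$ and $\|P\|^2_{\nu_{G,\epsilon}}$ are therefore at least $cc'^2G$. As $\epsilon$ is arbitrary, $\hat h\to_P0$ and Point 2 holds. Since $\tau\le N\hat h^{2p}$, we also have $N\to_P\infty$.

The monic polynomial attaining $\mathrm{RSS}_{N-1}$ can be taken with all its zeros in $[0,\hat h]$. If $\mathrm{RSS}_{N-1}>0$, it is an orthogonal polynomial. Otherwise there are at most $p$ distinct doses, and we place its zeros at them. Its square is at most $\hat h^{2p}$ at the $N$th dose, so $\mathrm{RSS}_N\le\mathrm{RSS}_{N-1}+\hat h^{2p}$.

Point 3 follows from $\limsup F_G(\epsilon)\le F_\infty(\epsilon)$ and Chebyshev's inequality, letting $\epsilon\downarrow0$. ∎

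**Lemma 3.** *Let the weights $a_g$ be measurable with respect to a $\sigma$-field $\mathcal G$. Given $\mathcal G$, let the variables $\zeta_g$ with $a_g\ne0$ be independent and centered, with moments of order $2+\eta$ at most $C$. Let $V=\sum_ga_g^2E[\zeta_g^2\mid\mathcal G]$. Suppose that $V\ge c\sum_ga_g^2$ and $\lambda=\max_ga_g^2/\sum_ga_g^2\to_P0$. Then:*

1. *$\sum_ga_g^2\zeta_g^2/V\to_P1$.*
2. *If $t=\sum_ga_g\zeta_g/\sqrt V+o_P(1)$, $A_G\in\mathcal G$ and $\liminf\Pr(A_G)>0$, then the law of $t$ given $A_G$ converges to $\mathcal N(0,1)$.*

*Proof.* For independent centered $X_g$ and $1\le r\le2$, we have $E|\sum X_g|^r\le2\sum E|X_g|^r$ (von Bahr and Esseen, 1965). With $r=1+\eta/2$, the conditional $r$th absolute moment of $\sum_ga_g^2\zeta_g^2/V-1$ is at most $C\lambda^{\eta/2}$. This proves Point 1.

By the Berry–Esseen inequality, the conditional cdf of $\sum_ga_g\zeta_g/\sqrt V$ is uniformly within $C\lambda^{\eta/2}$ of the normal cdf $\Phi$. Integrate this bound over $A_G$. An $o_P(1)$ term remains $o_P(1)$ given $A_G$, so Point 2 follows. ∎

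### A.2 Theorem 1 and Proposition 1

**Step 1: proof of (3).** In the control group, $w_g=W(D_g)$ for a polynomial $W$ of degree at most $p$. It satisfies $\langle W,Q\rangle_{\hat\nu}=Q(0)$ for every $Q$ of degree at most $p$. In particular, $\sum_gw_g=1$ and $v^2=\|W\|^2_{\hat\nu}=W(0)$. Lemma 1.2 gives
$$\sup_{[0,\hat h]}|W|\le\sqrt{(p+1)/\tau}\;\hat h^p\,v.\tag{4}$$
This is the first inequality in (3). Evaluated at zero, it also shows that $v\to_P0$.

Apply Lemma 1.3 with $j=p$ to $f(d)=m(d)-m^{(p)}(0)d^p/p!$, for which $\ell=\rho(\hat h)$. The weights reproduce polynomials of degree $p$, so
$$|B|=|\langle W,f-I\rangle_{\hat\nu}-(f-I)(0)|\le\frac{\rho(\hat h)}{p!}\big(v\|P_p\|_{\hat\nu}+|P_p(0)|\big).$$
Moreover, $|P_p(0)|=|\langle W,P_p\rangle_{\hat\nu}|\le v\|P_p\|_{\hat\nu}$. Since $\|P_p\|_{\hat\nu}^2=\mathrm{RSS}_N$, Lemma 2.1 gives the second inequality in (3).

**Step 2: decomposition.** Choose a nonrandom $H_G\to0$ so slowly that, with probability tending to one, $\hat h\le H_G$ and at least $J$ positive doses are at most $H_G$. Call a unit *low* if $D_g\le H_G$. Let $\mathcal G$ record which units are low and their doses. On the event just described, which is in $\mathcal G$, the weights and $A_G$ are $\mathcal G$-measurable. Units are independent given $\mathcal G$.

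Let $u_g=E[\xi_g\mid\mathcal G]$ and $\zeta_g=\xi_g-u_g$. For low units, $\zeta_g=e_g$ and $|u_g|\le\rho(H_G)+MH_G$. For the other units, $E[\xi]=0$ gives
$$u_g=-\frac{E[\xi\,1\{D\le H_G\}]}{1-F_G(H_G)}.$$
So the $u_g$ are i.i.d., centered, and bounded by a sequence tending to zero. Hence $\bar u=o_P(G^{-1/2})$. Also $v^2\ge1/G$, because the weights sum to one. Using (3),
$$\bar D(\hat\beta-\mathrm{WAS})=\sum_gZ_g\zeta_g+\bar u-B=\sum_gZ_g\zeta_g+o_P(v).\tag{5}$$

**Step 3: normality.** The $\zeta_g$ have bounded conditional moments of order $2+\eta$. For low units this is Assumption 4. For the others, it follows from $1-F_G(H_G)\ge c$.

Let $n$ be the number of low units. Then $v^2\ge1/n$, and $n/G\le(1+\pi)/2$ by Lemma 2.3. The triangle inequality gives
$$\Big(\sum_{\text{low}}Z_g^2\Big)^{1/2}\ge v-\frac{\sqrt n}{G}\ge v\Big(1-\frac nG\Big).$$
Also $\sum_gZ_g^2=v^2-1/G\le v^2$. Hence $V=\sum_gZ_g^2E[\zeta_g^2\mid\mathcal G]$ satisfies $cv^2\le V\le Cv^2$. By (3), $\max_g|Z_g|=o_P(v)$. So Lemma 3 applies with $a_g=Z_g$.

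**Step 4: the standard error.** We have $\hat\mu-m(0)=\sum_gw_ge_g+B=O_P(v)$, and (5) gives $\hat\beta-\mathrm{WAS}=O_P(v)$. The residual $\hat\xi_g=\Delta Y_g-\hat\mu-\hat\beta D_g$ satisfies
$$\hat\xi_g-\zeta_g=u_g-(\hat\mu-m(0))-(\hat\beta-\mathrm{WAS})D_g.$$
Further, $\sum_gZ_g^2D_g^2\le H_G^2v^2+G^{-2}\sum_gD_g^2=O_P(v^2)$. Since $v\to_P0$, it follows that $\sum_gZ_g^2(\hat\xi_g-\zeta_g)^2=o_P(v^2)$. With Lemma 3.1, this gives $\bar D^2\,\widehat{\mathrm{se}}^2/V\to_P1$. Points 1 and 2 now follow from (5) and Lemma 3.2.

**Step 5: Point 3.** Let $n_0$ be the number of untreated units. They all belong to the control group and have weight $W(0)=v^2$. Both $n_0/G$ and $N/G$ tend to $F(0)$. Therefore
$$\sum_g\Big(w_g-\frac{1\{D_g=0\}}{n_0}\Big)^2=\frac1{n_0}-v^2\le\frac1{n_0}-\frac1N=o_P(1/G).$$
This also shows $v^2\le1/n_0$, so $B=o_P(G^{-1/2})$. Chebyshev's inequality given the doses completes the proof. ∎

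Proposition 1 is Lemma 3.2, with $\zeta_g=e_g$ and $\mathcal G$ generated by all the doses. ∎

### A.3 Lemmas on the modulus

In this subsection, $p=\lceil s\rceil=k+1$. The first lemma is a version of the duality in Donoho (1994).

**Lemma 4.** *Let $\nu$ be a finite measure on $[0,H]$ with at least $p$ support points, and let $\delta>0$. The supremum $\omega(\delta)$ of $f(0)$ over $\{f\in\mathcal H([0,H]):\|f\|_\nu\le\delta\}$ is attained at some $f^*$, which is unique in $L^2(\nu)$ and has $\|f^*\|_\nu=\delta$. Moreover, $\int f^*d\nu>0$, and $w=f^*/\int f^*d\nu$ satisfies*
$$|\langle w,f\rangle_\nu-f(0)|\le\omega(\delta)-\delta\|w\|_\nu\quad\text{for all }f\in\mathcal H([0,H]).\tag{6}$$

*Proof.* A feasible $f$ is within a constant of its Taylor polynomial of degree $k$, and $\|\cdot\|_\nu$ is a norm on such polynomials. So the feasible set is compact by the Arzelà–Ascoli theorem, and a maximizer exists. Its norm is $\delta$, since otherwise we could add a positive constant. Strict convexity of the norm then gives uniqueness.

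The function $\omega$ is concave and nondecreasing. Let $\kappa\ge0$ be a supergradient at $\delta$. For $f\in\mathcal H([0,H])$ and $t\in[0,1]$, the function $f_t=f^*+t(f-f^*)$ satisfies $f_t(0)\le\omega(\delta)+\kappa(\|f_t\|_\nu-\delta)$, with equality at $t=0$. Differentiating at $t=0$ gives
$$f(0)-\frac\kappa\delta\langle f^*,f\rangle_\nu\le\omega(\delta)-\kappa\delta.$$
Applying this to all constant functions forces $\kappa\int f^*d\nu=\delta$. So $w=\kappa f^*/\delta$ and $\|w\|_\nu=\kappa$. Applying it to $\pm f$ gives (6). ∎

The next lemma shows that the problem is local, with no loss in the constant, whatever the design. It uses a logarithmic cutoff, a standard device in analysis.

**Lemma 5.** *Fix $\bar\delta>0$. There are $C$ and $h_0$, depending only on $(s,L,\tau,\bar\delta)$, such that the following holds. Let $h\le h_0$ and $H=\sqrt h$. Let $\nu$ be a measure on $[0,h]$ with $R_p(\nu)\ge\tau$. Let $f\in\mathcal H([0,H])$ satisfy $\|f\|_\nu\le\bar\delta$ and $f(0)\ge0$. Then $\sup_{[0,H]}|f|\le CH^s$. Moreover, there is $\tilde f\in\mathcal H([0,\infty))$ that vanishes on $[H,\infty)$, has total variation at most $CH^s$, and satisfies*
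$$|\tilde f|\le|f|\ \text{ on }[0,H],\qquad \tilde f(0)\ge\frac{f(0)}{1+C/\log(1/h)}.$$

*Proof.* There is a polynomial $Q$ of degree at most $k$ with $|f-Q|\le Lh^\gamma|P_k|\le Lh^s$ on $[0,h]$. For $k=0$, take $Q=f(0)$. For $k\ge1$, apply Lemma 1.3 with $j=k$ to $f(d)-f^{(k)}(0)d^k/k!$.

It follows that $\|Q\|_\nu\le\bar\delta+Lh^\gamma\sqrt{R_k(\nu)}$. Lemma 1.1 gives $R_k(\nu)\ge\tau/h^2$. Lemma 1.2 then yields
$$\sup_{[0,h]}|Q|\le\sqrt p\,\big(\bar\delta h^{p}/\sqrt\tau+Lh^s\big)\le Ch^s.$$
So $f$, and hence its Taylor polynomial at zero, is bounded by $Ch^s$ on $[0,h]$. Equivalence of norms on polynomials gives $|f^{(j)}(0)|\le Ch^{s-j}$ for $j\le k$. By Taylor's formula,
$$|f^{(j)}(d)|\le C(d\vee h)^{s-j},\qquad 0\le j\le k,\quad d\le H.\tag{7}$$
This proves the first claim.

If $s\le1$, take $\tilde f(d)=\max(f(0)-Ld^s,0)$. It is monotone and vanishes beyond $Ch\le H$, and it has all the required properties.

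If $s>1$, let $\psi$ be smooth with values in $[0,1]$, equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. Set $\epsilon=1/\log(H/h)$ and $\chi(d)=\psi(\epsilon\log(d/h))$, with $\chi(0)=1$. Then $|\chi^{(j)}(d)|\le C\epsilon(d\vee h)^{-j}$ for $1\le j\le k+1$.

Write $(\chi f)^{(k)}=\chi f^{(k)}+r$. The remainder $r$ involves derivatives of $f$ of order at most $k-1$, so it is differentiable. By Leibniz's rule and (7), $|r'(d)|\le C\epsilon d^{\gamma-1}$. For $x<y\le H$, (7) also gives
$$|f^{(k)}(x)|\,|\chi(y)-\chi(x)|\le C\epsilon\int_x^yt^{\gamma-1}dt.$$
Therefore
$$|(\chi f)^{(k)}(y)-(\chi f)^{(k)}(x)|\le\chi(y)L(y-x)^\gamma+C\epsilon(y^\gamma-x^\gamma)\le(L+C\epsilon)(y-x)^\gamma.$$
Take $\tilde f=\chi f/(1+C\epsilon/L)$, extended by zero. Its derivative is bounded by $CH^{s-1}$, which bounds its total variation. ∎

**Lemma 6.** *Consider a regular sequence. Let $\delta=\delta_G$ be bounded away from zero and infinity, and write $\omega=\omega_G(\delta)$.*

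1. *There are infinitely differentiable $f_G\in\mathcal H([0,\infty))$, vanishing beyond some $H_G\to0$, such that $\sup|f_G|\to0$,*
$$G\!\int\! f_G^2\,dF_G\le\delta^2+o(1),\qquad\sum_gf_G(D_g)^2\le\delta^2+o_P(1),$$
$$f_G(0)\ge(1-o(1))\,\omega,\qquad\Big|\int\! f_G\,dF_G\Big|\le(\sqrt\pi+o(1))\,\omega.$$
2. *Let $f\in\mathcal H([0,\infty))$ be random. Suppose that it vanishes beyond a point that is $o_P(1)$, that its total variation is $o_P(1)$, and that $\sum_gf(D_g)^2\le\delta^2+o_P(1)$. Then $f(0)\le(1+o_P(1))\,\omega$.*

*Proof.* Let $f^*$ and $w$ be given by Lemma 4 for $\nu=\nu_{G,d_0}$. Take $h_G$ as in Lemma 2.2 and $H_G=\sqrt{h_G}$. By Lemma 5, $\phi=f^*1_{[0,H_G]}$ tends to zero uniformly.

For Point 1, let $\tilde f$ be obtained from $f^*$ by Lemma 5. Let $f_G(d)$ be the average of $\tilde f(d+t)$ against a smooth density supported on small $t>0$, so concentrated that $\sup|f_G-\tilde f|\le1/G$. Since $\omega\ge\delta/\sqrt G$, the first and third bounds follow. The variance of $\sum_gf_G(D_g)^2$ is at most $C\sup f_G^2\to0$, which gives the second. The fourth follows from Lemma 2.3 and
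$$\Big|\int f_G\,dF_G\Big|\le\sqrt{F_G(H_G)}\;\frac{\delta+o(1)}{\sqrt G}.$$

For Point 2, let $h_G$ tend to zero so slowly that $f$ vanishes beyond $H_G$ with probability tending to one. Define
$$U(t)=\sum_g\phi(D_g)1\{D_g\le t\}-G\int_{[0,t]}\phi\,dF_G.$$
Symmetrize with random signs and condition on the doses. The symmetrized process consists of partial sums of independent centered terms. Doob's inequality then gives $E\sup_t|U(t)|\le4\delta$.

Since $f(d)=-\int1\{d\le t\}\,df(t)$, we have
$$\Big|\sum_g\phi(D_g)f(D_g)-\langle f^*,f\rangle_\nu\Big|=\Big|\int U\,df\Big|=o_P(1).$$
As in Point 1, $\sum_g\phi(D_g)^2\le\delta^2+o_P(1)$. By Cauchy–Schwarz, $\langle f^*,f\rangle_\nu\le\delta^2+o_P(1)$. Now $w=\|w\|_\nu f^*/\delta$, so (6) gives $f(0)\le\omega+\|w\|_\nu\,o_P(1)$. Finally, (6) applied to the zero function gives $\|w\|_\nu\le\omega/\delta$. ∎

**Constructing DGPs.** Take a law of $(D,\Delta Y)$ that satisfies Design 1 and Assumption 4. Let $b$ be the right-hand side of (1), and set $Y_1(0)=0$ and $Y_2(d)=\Delta Y+b(d-D)$. Then $\Delta Y(0)=\Delta Y-bD$ has mean $m(0)$. So Assumptions 2 and 3 hold, with $M=|b|$, and $\mathrm{WAS}=b$. In the lower bounds, it therefore suffices to specify the law of $(D,\Delta Y)$.

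### A.4 Theorem 2

**Point 1.** By Steps 3 and 4 of Section A.2, $\widehat{\mathrm{se}}=O_P(v)$. Let $\varphi$ be smooth with $\varphi(0)=1$, $|\varphi|\le1$, and $\varphi=0$ on $[1,\infty)$. Define
$$f(d)=c\,\varphi(d/\hat h)\,W(d)/v.$$
By (4) and equivalence of norms on polynomials, $|f^{(j)}|\le cC\hat h^{p-j}$ for $j\le p$. Fix $c\le1$ so small that $|f^{(p)}|\le1$.

All units with $D_g<\hat h$ belong to the control group, so $\sum_gf(D_g)^2\le1$. The total variation of $f$ is at most $C\hat h^p$, and $f(0)=cv$. Lemma 6.2 gives $cv\le(1+o_P(1))r_G$.

**Point 2.** Suppose that the length is $o_P(r_G)$ along such a Gaussian sequence. Then it is $o_P(\epsilon_Gr_G)$ for some $\epsilon_G\to0$. Take $f_G$ from Lemma 6.1 with $\delta=1$, and define a second sequence by adding $\epsilon_Gf_G(D)$ to $\Delta Y$.

The functions $\epsilon_Gf_G$ and $\epsilon_Gf_G^{(p)}$ are continuous and tend to zero uniformly, so they are equicontinuous. The second sequence is therefore regular and satisfies Assumption 5, with enlarged constants and $\rho$.

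The Kullback–Leibler divergence between the two samples is at most $\tfrac12K\epsilon_G^2G\int f_G^2\,dF_G\to0$. So their total variation distance tends to zero. Under the first sequence, the interval then contains both values of WAS with probability at least $1-2\alpha-o(1)$, and $1-2\alpha>0$. By Lemma 6.1, these values differ by at least $(1-\sqrt\pi-o(1))\epsilon_Gr_G/E[D]$. This contradicts the assumed length. ∎

### A.5 Theorem 3

Write $\sigma_0=\sigma(0)$, and let $n$ be the number of doses at most $\hat H$. By Lemma 2, $N\le n=o_P(G)$ and $N\to_P\infty$. For any $\epsilon>0$, at least $cG$ doses are below $\epsilon$. So the doses of the units used to compute $\hat\sigma^2$ tend to zero. Given the doses, their outcomes are independent, with means $m(0)+o_P(1)$ and variances $\sigma_0^2+o_P(1)$. Lemma 3.1 and Chebyshev's inequality give $\hat\sigma/\sigma_0\to_P1$.

**Point 1.** Let $\tilde w_g$ be the weights of $\tilde\mu$, and let $\tilde v^2=\sum_g\tilde w_g^2$. Lemma 4, applied to the doses in $[0,\hat H]$, shows that $\tilde B=\sum_g\tilde w_gm(D_g)-m(0)$ satisfies
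$$|\tilde B|\le\hat f(0)-z\hat\sigma\tilde v.$$
Lemma 5, applied with $\nu=\hat\nu$, gives
$$\frac{\max_g|\tilde w_g|}{\tilde v}=\frac{\max_{D_g\le\hat H}|\hat f(D_g)|}{z\hat\sigma}\to_P0.$$
Next,
$$\overline{\Delta Y}-\tilde\mu-\mathrm{WAS}\,\bar D=\bar\xi-\sum_g\tilde w_ge_g-\tilde B.$$
Let $t=(\bar\xi-\sum_g\tilde w_ge_g)/(\hat\sigma\tilde v)$. If WAS lies below $\mathrm{CI}^*$, then $t>z$. If it lies above, then $t<-z$.

Since $\tilde v^2\ge1/n$, we have $\bar\xi=O_P(G^{-1/2})=o_P(\tilde v)$. By Assumption 6, $\sum_g\tilde w_g^2\sigma^2(D_g)/(\hat\sigma^2\tilde v^2)\to_P1$. Let $\mathcal G$ be generated by all the doses and by the outcomes of units with $D_g>\hat H$. The weights are $\mathcal G$-measurable, and the errors of the units with $D_g\le\hat H$ are independent and centered given $\mathcal G$. By Lemma 3.2, the law of $t$ given $A_G$ converges to $\mathcal N(0,1)$.

**Point 2.** Let $\delta=z\sigma_0$. Lemma 5 turns $\hat f$ into a function $\tilde f$ that satisfies the conditions of Lemma 6.2. Therefore
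$$\hat f(0)\le(1+o_P(1))\tilde f(0)\le(1+o_P(1))\omega_G(\delta).$$
Conversely, take $f_G$ from Lemma 6.1. After multiplication by a factor $1-o_P(1)$, it is feasible in the program defining $\hat f$. So $\hat f(0)\ge(1-o_P(1))\omega_G(\delta)$. The length of $\mathrm{CI}^*$ is $2\hat f(0)/\bar D$, which proves the claim.

**Point 3.** Let $\delta=(1-\epsilon/2)z_{1-q}\sigma_0$, and take $f_G$ from Lemma 6.1. Under $\Pr_\pm$, let $D\sim F_G$ and $\Delta Y=\pm f_G(D)+e$, with $e\sim\mathcal N(0,\sigma_0^2)$ independent of $D$. Both sequences are regular and satisfy Assumption 6. Their values of WAS are $\mp\theta$, where
$$\theta=\frac{f_G(0)-\int f_G\,dF_G}{E[D]}.$$
By Lemma 6.1 with $\pi=0$ and concavity of $\omega_G$,
$$2\theta\ge(1-\epsilon/2-o(1))\Lambda_G(q).$$

Given the doses, the Neyman–Pearson lemma shows that the two error probabilities of any test between $\Pr_+$ and $\Pr_-$ sum to at least $2\Phi(-S/\sigma_0)$, where $S^2=\sum_gf_G(D_g)^2$. Since $S\le\delta+o_P(1)$, the unconditional sum is at least $2\Phi(-\delta/\sigma_0)-o(1)$.

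Given an interval $[l,u]$, consider the test that selects $\Pr_-$ when $l>-\theta$. Its error under $\Pr_+$ is at most $q+o(1)$. If $l\le-\theta$, then either $u<\theta$ or $u-l\ge2\theta$. So its error under $\Pr_-$ is at most $q+o(1)+\Pr_-(u-l\ge2\theta)$. Hence
$$\liminf\Pr\nolimits_-(u-l\ge2\theta)\ge2\Phi\big(-(1-\epsilon/2)z_{1-q}\big)-2q>0.$$
For large $G$, $2\theta>(1-\epsilon)\Lambda_G(q)$, which completes the proof. ∎

### A.6 Proposition 2

Write $b=b_G$. Then $b\to0$ and $Gb^{2s}F(b-)\le1\le Gb^{2s}F(b)$. With $\varphi$ as in Section A.4, the function $cb^s\varphi(d/b)$ is feasible for a small constant $c$. So $\omega_G(1)\ge cb^s$.

Conversely, for large $G$, each interval $(A^{2j}b,A^{2j+1}b]$ with $0\le j\le k$ has mass at least $F(b)$. For any feasible $f$, it therefore contains a point $x_j$ with $|f(x_j)|\le(GF(b))^{-1/2}\le b^s$. The Taylor polynomial of $f$ at zero is then bounded by $Cb^s$ at $x_0,\dots,x_k$. The ratios $x_j/b$ are bounded and separated from one another, so Lagrange interpolation gives $|f(0)|\le Cb^s$. ∎
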